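\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\APX}{\mathit{APX}}

\title{A Simple $\frac32$-Approximation for Flexible Vertex Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Flexible Vertex Connectivity problem, each vertex of a graph is labelled \emph{safe} or \emph{unsafe}, and one asks for a connected spanning subgraph with as few edges as possible in which all cut-vertices are safe. Hyatt-Denesik, Jabal-Ameli and Sanit\`a obtained an $\frac{11}{7}$-approximation by balancing two algorithms against three lower bounds.

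We give a short proof of their theorem, with the better factor $\frac32$. The algorithm computes one matching, joins its edges by ears, and attaches the remaining vertices. The analysis uses a single lower bound, which is read off a spanning tree of an optimal solution.
\end{abstract}

\section{Introduction}

A basic task in survivable network design is to find a sparse subgraph that stays connected when any one vertex fails. This is the \emph{$2$-vertex-connected spanning subgraph} problem (2VCSS), which is APX-hard~\cite{CL}. Khuller and Vishkin~\cite{KV} approximated it within $\frac53$. The factor was then lowered to $\frac32$~\cite{GVS,CT}, to $\frac{10}{7}$~\cite{HV}, to $\frac43$~\cite{BGJ}, and recently to $\frac{21}{16}+\varepsilon$~\cite{JKN}.

In the \emph{flexible} model of Adjiashvili, Hommelsheim and M\"uhlenthaler~\cite{AHM}, only designated edges can fail. Bansal, Cheriyan, Grout and Ibrahimpur~\cite{BCGI} carried the model over to vertex failures. We study the following unweighted version.

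\begin{definition}[Flexible Vertex Connectivity (FVC)]
An instance is a graph $G=(V,E)$ in which each vertex is either \emph{safe} or \emph{unsafe}. A set $F\subseteq E$ is \emph{feasible} if $(V,F)$ is connected and remains connected after any one unsafe vertex is deleted. The task is to find a feasible set of minimum cardinality.
\end{definition}

With no safe vertices this is 2VCSS. A $2$-approximation, which also handles edge weights, is given in~\cite{BCGI} for instances with a safe vertex. The first factor below $2$, and to our knowledge the best so far, is the $\frac{11}{7}$ of Hyatt-Denesik, Jabal-Ameli and Sanit\`a~\cite[Section~2]{HJS}. Their proof first eliminates certain $4$-cycles and obtains the factor $\frac53$ from a decomposition into long ears. It then develops a second algorithm, based on matroid intersection and three augmentation phases. Finally, it compares the better of the two outputs with three lower bounds through a case analysis. (The same paper contains separate results on edge failures, which we do not treat here.)

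By contrast, the $\frac32$-approximation of Cheriyan and Thurimella~\cite{CT} for 2VCSS needs little more than a maximum matching. It does not apply to FVC as it stands, since $2$-vertex-connectivity can be far more expensive than feasibility. For example, if all vertices of $K_{2,n-2}$ are safe, then $n-1$ edges are enough for FVC, while 2VCSS needs all $2n-4$. This suggests the following question.
\begin{itemize}
\item \emph{Can a single matching still give a good approximation when some vertices are safe?}
\end{itemize}

\paragraph{Our Results.}
We show that it can. The next theorem is proved in Section~\ref{sec:fvc}. Since $\frac32<\frac{11}{7}$, it implies the FVC theorem of~\cite{HJS}.

\begin{theorem}\label{thm:main}
FVC can be approximated within a factor of $\frac32$ in deterministic polynomial time.
\end{theorem}

The idea is to choose a matching that covers as many as possible of the vertices \emph{without a safe neighbour}. Compared with a spanning tree, our solution pays at most one extra edge for each matching edge, and at most one for each such vertex left uncovered. There are at most $n/2$ matching edges, and the uncovered vertices force extra edges in the optimum as well.

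Starting from a matching is the idea of Cheriyan and Thurimella~\cite{CT}. They analyse the subsequent augmentation with Mader's theorem on critical cycles, whereas we count ears. From~\cite{HJS} we take the reduction to $2$-vertex-connected inputs and the outline of their first algorithm: build a core from ears, then attach each leftover vertex by one or two edges, according to whether it has a safe neighbour. What we add is the choice of the matching, its use to select the ears, and the lower bound that goes with it. No result of~\cite{CT} or~\cite{HJS} is used in the proof.

\subsection{Preliminaries}\label{sec:prelim}

Loops and parallel edges have no effect on feasibility, so all graphs are simple. A graph is \emph{$2$-vertex-connected} (2VC) if it has at least three vertices, is connected, and has no cut-vertex. An \emph{ear} of a subgraph $D$ is a path that has two distinct endpoints in $V(D)$, no other vertex in $V(D)$, and no edge in $E(D)$. An ear may be a single edge.

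We use three textbook facts.

\begin{description}
\item[Blocks {\cite[Chapter~3]{Diestel}}.]
The blocks of a connected graph with at least two vertices are its maximal connected subgraphs that have no cut-vertex of their own. They partition the edge set and can be found in polynomial time. Each block is a single edge or is 2VC. A path with both endpoints in a block lies entirely in that block.

\item[Menger's theorem {\cite[Chapter~3]{Diestel}}.]
If $G$ is 2VC and $A,B\subseteq V(G)$ have at least two vertices each, then $G$ contains two vertex-disjoint paths from $A$ to $B$, each meeting $B$ only in its last vertex. The sets may intersect, and a path may consist of one vertex. The paths can be found by a maximum flow computation.

\item[Weighted matching {\cite{Edmonds}}.]
A maximum-weight matching in a graph can be found in polynomial time.
\end{description}

\section{$\frac32$-Approximation for FVC}\label{sec:fvc}

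An instance has a solution exactly when $E$ itself is feasible. This is easy to test, and we assume that it holds. The following routine lemma is proved in Appendix~\ref{app:blocks}.

\begin{lemma}\label{lem:blocks}
For $\beta\ge1$, any $\beta$-approximation for FVC on 2VC graphs yields a $\beta$-approximation for FVC on all graphs.
\end{lemma}

From now on $G=(V,E)$ is 2VC and $n:=|V|\ge3$. We call a vertex \emph{needy} if it has no safe neighbour in $G$. A needy vertex may itself be safe or unsafe. Let $d$ be the minimum, over all matchings of $G$, of the number of needy vertices that the matching leaves uncovered.

\subsection{The Algorithm}

We first show that any set of edges can be joined into a subgraph without cut-vertices, using at most one ear per edge.

\begin{lemma}\label{lem:ears}
Given a nonempty set $M\subseteq E$, one can find in polynomial time a connected subgraph $D$ of $G$ with no cut-vertex such that $M\subseteq E(D)$ and
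\[
|E(D)|\le |V(D)|+|M|-2.
\]
\end{lemma}

\begin{proof}
Initially let $D$ consist of one edge of $M$ and its endpoints, so that $|E(D)|-|V(D)|=-1$. While there is an edge $uv\in M\setminus E(D)$, apply Menger's theorem to $\{u,v\}$ and $V(D)$. The two disjoint paths, together with $uv$, form an ear $P$ of $D$. Add $P$ to $D$.

This keeps $D$ connected and creates no cut-vertex. Indeed, after any vertex is deleted, what remains of the old $D$ is connected, and every remaining vertex of $P$ can reach it along $P$ in at least one of the two directions.

Each ear increases $|E(D)|-|V(D)|$ by exactly one. Each ear also contains a new edge of $M$, so at most $|M|-1$ ears are added.
\end{proof}

The algorithm has three steps.

\begin{enumerate}
\item Give each edge a weight equal to its number of needy endpoints. Compute a maximum-weight matching, and extend it greedily to an inclusion-wise maximal matching $M$.
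\item Compute the subgraph $D$ of Lemma~\ref{lem:ears} for $M$, and buy its edges.
\item For each $v\in V\setminus V(D)$, buy any two edges at $v$ if $v$ is needy. Otherwise buy one edge from $v$ to a safe neighbour.
\end{enumerate}

All steps take polynomial time. They are well defined because $M\ne\emptyset$ and every vertex of $G$ has degree at least two. The weight of a matching is the number of needy vertices it covers, so $M$ leaves exactly $d$ needy vertices uncovered. Let $\APX$ be the set of edges bought.

\begin{lemma}\label{lem:upper}
The set $\APX$ is feasible, and $|\APX|\le \frac32 n+\frac12 d-2$.
\end{lemma}

\begin{proof}
Since $M\subseteq E(D)$, no vertex outside $D$ is covered by $M$. As $M$ is maximal, no two such vertices are adjacent. Hence in Step~3 every vertex outside $D$ is joined either to a safe vertex of $D$ or to two distinct vertices of $D$. In particular, $(V,\APX)$ is connected. If an unsafe vertex $x$ is deleted, then $D-x$ is connected, and every remaining vertex outside $D$ still has an edge to $D-x$. So $\APX$ is feasible.

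Step~3 buys one edge for each vertex outside $D$, and a second edge for at most $d$ of them. By Lemma~\ref{lem:ears},
\[
|\APX|\le \bigl(|V(D)|+|M|-2\bigr)+\bigl(n-|V(D)|\bigr)+d=n+|M|+d-2.
\]
Finally, $|M|\le\frac12(n-d)$, because $M$ leaves at least $d$ vertices uncovered.
\end{proof}

\subsection{Approximation Factor}

Let $\OPT$ be a feasible set of minimum size. We bound it from below by finding inside it a matching that misses few needy vertices.

\begin{lemma}\label{lem:lower}
$|\OPT|\ge n-1+\frac12 d$.
\end{lemma}

\begin{proof}
Every needy vertex has degree at least two in $(V,\OPT)$. Otherwise, since $n\ge3$, its only neighbour in $(V,\OPT)$ would be a cut-vertex, and this neighbour is unsafe.

Let $T$ be a spanning tree of $(V,\OPT)$, rooted at any vertex. Scan the vertices in order of increasing depth. Whenever the current vertex is unmatched and has a child, match it to one of its children; these are all still unmatched at that point. The resulting matching covers every vertex that has a child, so it misses only leaves of $T$. By the definition of $d$, at least $d$ leaves of $T$ are therefore needy.

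Each of these leaves has degree one in $T$, and hence is an endpoint of an edge of $\OPT\setminus E(T)$. So there are at least $\frac12 d$ such edges, in addition to the $n-1$ edges of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:blocks} it suffices to consider a 2VC graph. The algorithm computes the feasible set $\APX$ in polynomial time. By Lemmas~\ref{lem:upper} and~\ref{lem:lower},
\[
|\APX|\;\le\;\Bigl(n-1+\frac d2\Bigr)+\frac{n-2}{2}\;\le\;|\OPT|+\frac{n-2}{2}\;\le\;\frac32\,|\OPT|,
\]
where the last step uses $|\OPT|\ge n-1$.
\end{proof}

\begin{remark}
The factor $\frac32$ is tight for this algorithm. Let $G$ be the complete graph on an even number $n\ge4$ of unsafe vertices, so that $|\OPT|=n$ and $M$ is a perfect matching. If Step~2 adds each edge of $M$ after the first as the middle edge of an ear with three edges, then $|\APX|=\frac32n-2$.
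\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:blocks}}\label{app:blocks}

\begin{proof}
Let $G=(V,E)$ be an instance in which $E$ is feasible. We may assume $|V|\ge2$. Regard each block $B$ of $G$ as an instance with the same safe and unsafe labels. We claim that $F\subseteq E$ is feasible for $G$ if and only if $F\cap E(B)$ is feasible for $B$, for every block $B$. Below, $X$ is any set that is empty or consists of one unsafe vertex.

If $F$ is feasible, then any two vertices of $B-X$ are joined by a path in $(V,F)-X$, and this path lies in $B$. So $F\cap E(B)$ is feasible for $B$. Conversely, suppose that every set $F\cap E(B)$ is feasible for its block. Each edge of $G-X$ lies in some block, so its endpoints are joined by a path in $(V,F)-X$. Since $G-X$ is connected, so is $(V,F)-X$. This proves the claim.

The blocks partition $E$, so the optimum value for $G$ is the sum of the optimum values for its blocks. A block with a single edge is solved optimally by that edge, and every other block is 2VC. The union of $\beta$-approximate solutions for the blocks is therefore a $\beta$-approximate solution for $G$.
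\end{proof}

\end{document}
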